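# Binding Energy of One-Dimensional Quantum Droplets at Arbitrary Mass Ratio

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations based on the Lee-Huang-Yang (LHY) correction indicate that the binding energy of a one-dimensional quantum droplet grows roughly as $N^{1.6}$ with the atom number and increases with the mass ratio $M$. We determine both dependences from the many-body Hamiltonian with contact interactions. At a relative distance $\Delta\ge0$ from the mean-field stability threshold, we prove that the binding energy per atom is of order $\mu=\min\{N^2,(MN)^{2/3},M/\Delta\}$ for all $N$ and $M$. We also prove that a single density functional gives the exact energy as $\mu\to\infty$, uniformly in the mass ratio. At threshold, the energy follows an explicit $M^{2/3}N^{5/3}$ law for $M\ll N^2$. For $M\gtrsim N^2$ the heavy atoms become strongly correlated, LHY theory fails, and the binding saturates at an explicit multiple of $N^3$. The same theorem gives the leading energy of the self-bound liquid at large mass ratio and fixed $\Delta>0$, in terms of the Lieb-Liniger equation of state.

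## I. Introduction

Quantum fluctuations can bind a Bose mixture whose mean-field interactions almost cancel [1]. In one dimension the LHY term is attractive, and it produces droplets on the mean-field-stable side of the threshold [2]. For equal masses, the resulting extended Gross-Pitaevskii equation has explicit solutions [2,3], and quantum Monte Carlo calculations have tested and refined it [4,5].

Heteronuclear mixtures are less well understood. Their LHY term and droplets have been studied in Refs. [6–8]. Calderoli and Martínez [9] evolved the extended equations on a lattice with the full two-mass LHY integral. They fitted $|E_{\rm bind}|\simeq0.08N^{1.6}$ for $1\le N\le5$ and found deeper binding at larger mass ratio. Such calculations assume the LHY approximation, so they cannot establish its range of validity.

Other work treats one species as strongly correlated from the outset. Local-density functionals predict self-binding in Bose-Fermi mixtures [10,11], in mixtures of a condensate with a Tonks-Girardeau gas [12], and for heavy fermions bound by one light atom [13]. The closest rigorous precedent is Dyson's $N^{7/5}$ formula for the charged Bose gas, proved by Lieb and Solovej [14,15]. We follow their strategy of localizing into boxes, dividing the kinetic energy between two scales, and testing with squeezed states.

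In this work, we derive a functional that connects the LHY and strongly correlated descriptions. At fixed mass ratio it reproduces the predictions of Refs. [2,3], with the heteronuclear LHY coefficient. Our main contribution is a many-body proof that is uniform in the mass ratio, including the regimes where those predictions fail.

Section II defines the model and the functional. Section III states the theorem and derives its consequences, and Sect. IV gives our conclusions. The Appendices contain the estimates.

## II. Theoretical Framework

Let species 1 be the lighter one, set $M=m_2/m_1\ge1$, and use units $\hbar=2m_1=U_2=1$. The Hamiltonian on the line is

$$H=T+V=-\sum_i\frac{\partial_i^2}{M_i}+\sum_{i<j}U_{ij}\,\delta(x_i-x_j),\tag{1}$$

where $M_i=1$ for light atoms and $M_i=M$ for heavy atoms. The couplings are

$$U_1=r^2,\qquad U_2=1,\qquad U_{12}=-(1-\Delta)r .$$

Thus $\Delta=\delta U/\sqrt{U_1U_2}$ in the notation of Ref. [9]. We fix $r>0$ and $\Delta_0<1$, and take $0\le\Delta\le\Delta_0$. The coupling matrix is then positive semidefinite:

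$$U=(1-\Delta)qq^{T}+\Delta\,{\rm diag}(r^2,1),\qquad q=(r,-1).$$

The mean-field energy density is

$$Q(n_1,n_2)=\tfrac{1-\Delta}{2}(rn_1-n_2)^2+\tfrac{\Delta}{2}(r^2n_1^2+n_2^2).\tag{2}$$

We take matched populations, $N_1=N$ and $N_2=\lfloor rN\rfloor\ge1$, and write $E$ for the bottom of the bosonic spectrum. Moving clusters far apart shows that $E$ is subadditive and nonincreasing in the atom numbers. It is also nonincreasing in $M$.

At $\Delta=0$ and $n_2=rn_1$, each Bogoliubov mode has the Hamiltonian

$$\mathbb H(s,b)=s\,(Mc_1^\dagger c_1+c_2^\dagger c_2)+\tfrac b2\big[(v\cdot(c+c^\dagger))^2-|v|^2\big],\qquad v=(\sqrt r,-1).\tag{3}$$

For wave number $k$, the parameters are $s=k^2/M$ and $b=n_2$. The ground energy of (3) is $-bF_M(s/b)$, where

$$2F_M(s)=(M+1)s+1+r-\Big[(M^2+1)s^2+2(Mr+1)s+2Ms\sqrt{s^2+2s(1+r/M)}\Big]^{1/2}.$$

The last term is the sum of the two mode frequencies. By the variational principle, $F_M(s)$ is nonincreasing in $s$ and in $M$. Also $0\le F_M\le F_1\le C\min(1,1/s)$.

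The LHY energy density is therefore $-L(M)\sqrt M\,n_2^{3/2}$, with

$$L(M)=\frac1\pi\int_0^\infty F_M(p^2)\,dp,\qquad L(1)=\frac{\sqrt2}{3\pi}(1+r)^{3/2},\qquad L(\infty)=\frac{\sqrt2}{3\pi}.\tag{4}$$

The heavy gas alone has the Lieb-Liniger energy density [16]

$$\varepsilon_M(n)=\frac{n^3}{M}\,e\Big(\frac{M}{2n}\Big).$$

We use three known facts about it.

1. The function $\varepsilon_M$ is convex. The function $e(\gamma)$ is continuous and increasing, with $e(\gamma)\le\gamma$ and $e(\infty)=\pi^2/3$ [16,18].
2. As $\gamma\to0$, $e(\gamma)=\gamma-\frac4{3\pi}\gamma^{3/2}+o(\gamma^{3/2})$ [16,17].
3. Neumann and Dirichlet boundary conditions give the same thermodynamic limit [18, Lemma 4].

The scaled finite-volume energies are monotone in $\gamma$, so their convergence is uniform on $[0,\infty]$. For $n$ heavy atoms in a length $\ell$, with either boundary condition, this gives

$$|E_{\rm box}(n,\ell)-\ell\,\varepsilon_M(n/\ell)|\le\tau_n\frac{n^3}{M\ell^2},\qquad\tau_n\to0.\tag{5}$$

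Define an effective mass and a gradient coefficient by

$$M_*=M\,[L(M)/L(\infty)]^2,\qquad\zeta=1+r/M .$$

Then $M\le M_*\le(1+r)^3M$, and $M_*/M\to1$ as $M\to\infty$. Our functional is

$$\mathcal E[n_1,n_2]=\int\Big[\zeta\,(\partial_x\sqrt{n_1})^2+\tfrac12U_1n_1^2+U_{12}n_1n_2+\varepsilon_{M_*}(n_2)\Big]dx .\tag{6}$$

Let $E_{\rm DF}$ be its infimum over $n_1,n_2\ge0$ with $\int n_1\le N$ and $\int n_2\le rN$.

The local part of (6) can be written as

$$f=Q(n_1,n_2)-w(n_2),\qquad w(n)=\tfrac12n^2-\varepsilon_{M_*}(n).$$

By facts 1 and 2, $0\le w(n)\le C\sqrt M\,n^{3/2}$. Our choice of $M_*$ makes $w(n)/(L(M)\sqrt M n^{3/2})\to1$ as $n/M\to\infty$.

## III. Binding from the Homonuclear to the Heavy-Light Limit

### A. Binding Energy at All Mass Ratios

**Theorem.** *Let*

$$\mu=\min\{N^2,\ (MN)^{2/3},\ M/\Delta\}.$$

*(i) There are $c,C>0$, depending only on $r$ and $\Delta_0$, such that for all $N$, $M$ and $\Delta$,*

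$$c\,\mu N\le-E\le C\mu N.$$

*(ii) As $\mu\to\infty$, $E/E_{\rm DF}\to1$, uniformly in $N$, $M$ and $\Delta$.*

The light-heavy dimer has binding energy of order one in our units. The functional is thus asymptotically exact whenever the binding per atom greatly exceeds that of a dimer.

*Proof.* The bound $-E\le C\mu N$ is Lemma 2 for $M\le N^2$. Appendix D proves it for $M>N^2$.

Set $\Gamma=\mu/M$. Every sequence with $\mu\to\infty$ has a subsequence of one of three types:

- **(W)** $\Gamma\to\infty$. The heavy atoms are weakly correlated, and $\Delta\le1/\Gamma\to0$.
- **(S)** $\Gamma$ has a finite positive limit. The heavy atoms are strongly correlated, and $M\to\infty$.
- **(P)** $\Gamma\to0$. Here $M/N^2\to\infty$, and the heavy atoms act as a point.

In each case we show that $E_{\rm DF}\le-c\mu N$ and $E=E_{\rm DF}+o(\mu N)$. Appendices A–C treat (W) and (S), and Appendix D treats (P). This proves (ii), and the remaining inequality in (i) for large $\mu$. For bounded $\mu$, widely separated dimers give $E\le-\min(N_1,N_2)\,U_{12}^2/8$. ∎

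Below, $\simeq$ means that the ratio of the two sides tends to one.

### B. The Lee-Huang-Yang Regime

In case (W), Appendix A shows that the densities may be locked, with $n_1=\phi^2$ and $n_2=r\phi^2$. Up to $o(\mu N)$, the problem becomes the minimization of

$$\int\big[\zeta\phi'^2+\Delta r^2\phi^4-B\phi^3\big],\qquad B=r^{3/2}L(M)\sqrt M .$$

At $\Delta=0$ the minimizer is the soliton $\phi=(\omega/B)\,{\rm sech}^2(\tfrac12\sqrt{\omega/\zeta}\,x)$. Its norm is $N=\frac83\sqrt\zeta\,\omega^{3/2}/B^2$ and its energy is $-\frac35\omega N$. Hence, as $N^2/M\to\infty$,

$$E\simeq-\frac{3^{5/3}}{20}\,\frac{r^2L(M)^{4/3}}{(1+r/M)^{1/3}}\;M^{2/3}N^{5/3}.\tag{7}$$

For $r=M=1$ this is $E\simeq-0.079\,N^{5/3}$.

The product $L(M)\sqrt M$ is nondecreasing in $M$, because raising $m_2$ lowers the energy of each mode. The coefficient of $-N^{5/3}$ therefore increases strictly with $M$. Equation (7) is the exact threshold counterpart of the two trends found in Ref. [9].

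### C. Crossover and Saturation

Rescaling $x\to x/N$ and $n_\sigma\to N^2n_\sigma$ shows that $E_{\rm DF}/N^3$ depends on $N$ and $M$ only through $\zeta$ and $M_*/N^2$. The bounds of Appendix A make this dependence continuous. If $N\to\infty$ with $M/N^2\to\lambda\in(0,\infty)$ and $\Delta$ fixed, then

$$E/N^3\to-\Phi_\Delta(\lambda).\tag{8}$$

Here $-\Phi_\Delta(\lambda)$ is the infimum of (6) with $N=\zeta=1$ and $M_*=\lambda$. It involves the full Lieb-Liniger function.

If $N\to\infty$ and $M/N^2\to\infty$, Appendix D gives

$$E\simeq E_\infty=-r^4N^3\left[\frac{(1-\Delta)^3}{6}-\frac{(1-2\Delta)_+^3}{48}\right].\tag{9}$$

At threshold, $E\simeq-\frac7{48}r^4N^3$. LHY theory would continue the $M^{2/3}$ growth of Eq. (7) indefinitely. Its prediction is therefore too large by an unbounded factor when $M\gg N^2$.

### D. The Self-Bound Liquid

For $\Delta>0$, completing the square gives

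$$f\ge\varepsilon_{M_*}(n_2)-\tfrac12(1-\Delta)^2n_2^2 ,$$

with equality at $n_1=(1-\Delta)n_2/r$. Divide by $n_2$ and put $n_2=M_*/2\gamma$. This yields $E_{\rm DF}\ge-rNM_*S(\Delta)/4$, where

$$S(\Delta)=\max_{\gamma>0}\frac{(1-\Delta)^2\gamma-e(\gamma)}{\gamma^2}>0 .$$

A plateau at the optimal densities attains this bound up to an edge cost independent of $N$. The limit of $E/N_2$ exists by subadditivity. The uniformity in the theorem then gives

$$\lim_{N\to\infty}\frac{E}{N_2}\simeq-\frac{M_*}{4}\,S(\Delta)\qquad\text{as }M/\Delta\to\infty .\tag{10}$$

For $\Delta\to0$, $S\simeq2/(9\pi^2\Delta)$, and equal masses reproduce the liquid energy of Ref. [2].

At fixed $\Delta$, Eq. (10) shows that the binding grows linearly in $M$, with a coefficient beyond LHY theory. For example, $S\simeq3(1-\Delta)^4/(4\pi^2)$ as $\Delta\to1$. Truncating $e$ at the LHY term would instead give $4/[9\pi^2\Delta(2-\Delta)]$, which does not vanish in that limit.

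## IV. Conclusions

We have obtained the order of the exact binding energy for all atom numbers and mass ratios, and its leading coefficient whenever the binding per atom is large. At threshold, increasing the mass ratio first deepens the droplet as $M^{2/3}$. It then drives the heavy atoms out of the Bogoliubov regime at $M\sim N^2$, after which the energy saturates.

The results concern continuum ground-state energies with matched populations and $\Delta\ge0$. They give no convergence rate and do not address breathing or equilibration. The fits of Ref. [9] were made on a lattice, at small $N$ and at $\delta U<0$, so the theorem does not certify those particular numbers.

## Appendix A: Short-Distance and A Priori Estimates

### 1. Contact interactions below a given length

Kinetic energies on intervals are Neumann quadratic forms. They add over any partition of the line.

For a grid of mesh $R$, let $P_R(x,y)=1/R$ when $x$ and $y$ share a grid interval, and zero otherwise. Let $\rho_\sigma^R$ be the empirical density averaged on this grid, and $\rho^R=\rho^R_1+\rho^R_2$. Then

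$$V=V_R+\int Q(\rho_1^R,\rho_2^R)-\frac1{2R}\sum_iU_{ii},\qquad V_R=\sum_{i<j}U_{ij}(\delta-P_R)(x_i,x_j).\tag{A1}$$

On an interval of length $\ell$, a function obeys $\big||\psi(y)|^2-\|\psi\|^2/\ell\big|\le2\|\psi\|\|\psi'\|$. Apply this in the variable $x_i$. For a normalized state in that interval, and $X=\delta$ or $X=P_R$,

$$|\langle X(x_i,x_j)\rangle-1/\ell|\le2\|\partial_i\Psi\|.\tag{A2}$$

On the line, the corresponding bound is $\langle X\rangle\le\|\partial_i\Psi\|$.

**Lemma 1.** *Consider $n$ atoms in an interval of length $\ell$, and let $T_0=-M^{-1}\sum_i\partial_i^2\le T$. For $\eta>0$ and $R=2^{-j}\ell$,*

$$\text{(a)}\quad\eta T_0+V_R\ge-C_\eta\big(MRn^2/\ell+M^3R^2n^3\big),$$

$$\text{(b)}\quad\eta T_0+V_\ell\ge-C_\eta\big(\sqrt{M/\ell}\;n^{3/2}+Mn^{5/3}\big).$$

*Proof.* The Haar expansion gives $V_R=\sum_{|J|\le R}V^J$, summed over dyadic intervals $J$, with

$$V^J=|J|^{-1}\sum_{i<j}U_{ij}s_is_j .$$

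Here $s_i=\pm1$ on the two halves of $J$, and $s_i=0$ outside. The series converges in expectation because $|\Psi|^2$ is absolutely continuous in each variable.

Let $n_J$ be the number of atoms in $J$, and $T_0^J$ their kinetic energy. Positivity of $U$ gives $V^J\ge-Cn_J/|J|$. We claim that, for every $t>0$,

$$tT_0^J+V^J\ge-CM\,n_J(n_J-1)/t.\tag{A3}$$

This is trivial for $n_J\le1$. Otherwise, by linearity it suffices to treat $U_{ij}=q_iq_j$ with bounded $q_i$.

Let $\nu_i$ project atom $i$ onto functions odd about the midpoint of $J$, and let $\nu=\sum\nu_i$. Odd functions have mean zero, so $T_0^J\ge\pi^2\nu/(M|J|^2)$.

Put $\beta_i=s_i\nu_i$ and $G=\sum q_i\beta_i$. Then $s_i=\beta_i+\beta_i^\dagger$, $\beta_i^\dagger\beta_i=\nu_i$ and $\beta_i\beta_i^\dagger=1-\nu_i$. It follows that

$$2\sum_{i<j}q_iq_js_is_j=G^2+G^{\dagger2}+2G^\dagger G-2\sum q_i^2\nu_i ,$$

$$GG^\dagger\le G^\dagger G+Cn_J,\qquad G^\dagger G\le Cn_J\nu .$$

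Expanding $(G+\theta G^\dagger)^\dagger(G+\theta G^\dagger)\ge0$ for $0<\theta\le1$ now gives

$$|J|V^J\ge-Cn_J(\theta+\nu/\theta).$$

Choose $\theta=C'Mn_J|J|/t$, so that $tT_0^J$ absorbs the $\nu$ term. If this value exceeds one, use $V^J\ge-Cn_J/|J|$ instead. Either way, (A3) follows.

By (A2),

$$\sum_{|J|=s}\langle n_J(n_J-1)\rangle\le sn\big(n/\ell+2\sqrt{nM\langle T_0\rangle}\big).$$

Sum (A3) over all levels $s\le R$, with $t=\frac\eta8\sqrt{s/R}$. The result is

$$\langle\tfrac\eta2T_0+V_R\rangle\ge-C\eta^{-1}MRn\big(n/\ell+\sqrt{nM\langle T_0\rangle}\big).$$

Young's inequality proves (a).

For (b), take the largest dyadic $R\le\ell$ with $1/R\ge\max\{\sqrt{Mn/\ell},Mn^{2/3}\}$. The levels above $R$ cost at most $Cn/R$, and there are none if $R=\ell$. ∎

### 2. Bounds on low-energy states

Until Appendix D we assume $\Gamma\ge\Gamma_0>0$, and constants may depend on $\Gamma_0$. When $M\le N^2$ we can take $\Gamma_0=1$.

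Define the density scale $\bar n=\mu\Gamma$. The definition of $\mu$ gives

$$\sqrt{M\bar n}=\mu,\qquad\Delta\bar n\le\mu,\qquad\bar n^2\le N^2\mu .\tag{A4}$$

At least one of the two inequalities also holds in reverse, up to a constant.

Write $\rho_\sigma=\rho_\sigma^{1/\mu}$ and $\rho=\rho_1+\rho_2$. Let $I$ have length $\ell=K/\mu$, with $K$ a power of two. Apply Lemma 1(b) in each cell of length $1/\mu$. The longer Haar levels cost at most $C\mu$ per atom. Hence, inside $I$ and uniformly in $K$,

$$\eta T+V_\ell\ge-C_\eta\,\mu\int_I\rho\,[1+(\rho/\bar n)^{2/3}].\tag{A5}$$

**Lemma 2.** *If $\langle H\rangle\le0$, then*

$$-\langle H\rangle,\ \ \langle T\rangle,\ \ \Big\langle\int Q(\rho_1,\rho_2)\Big\rangle\ \le C\mu N,\qquad\Big\langle\int\rho^2\Big\rangle\le C\bar nN .$$

*Proof.* Put $D=\langle\int\rho^2\rangle/(\bar nN)$. Equations (A1) and (A5), with $K=1$, and Hölder's inequality give

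$$\langle H\rangle\ge\tfrac12\langle T\rangle+\Big\langle\int Q\Big\rangle-C\mu N(1+D^{2/3}).$$

It suffices to bound $D$. If $\Delta\bar n\ge c\mu$, then $\langle\int Q\rangle\ge c\mu ND$, so $D\le C$.

Otherwise $\bar n^2\ge cN^2\mu$. We have $\rho^2\le C(Q+\rho_1^2)$, and the pair bound on the line gives

$$\Big\langle\int\rho_1^2\Big\rangle\le\mu N+N^{3/2}\langle T\rangle^{1/2}.$$

Together these imply $D\le C(1+D^{2/3})$. ∎

By Jensen's inequality, the density bounds also hold on coarser grids.

### 3. Properties of the functional

*A priori bounds.* Suppose $\mathcal E[n_1,n_2]\le0$. We have

$$\int w(n_2)\le C\sqrt{MN}\,\|n_2\|_2,\qquad\|n_1\|_2^2\le N^{3/2}\|(\sqrt{n_1})'\|_2 .$$

The argument of Lemma 2 then gives the same bounds for $(n_1,n_2)$, with the gradient term in place of $\langle T\rangle$.

*Size of $E_{\rm DF}$.* Take for $n_2$ a smooth bump of mass $rN$ and height $s\bar n$, and set $n_1=(1-\Delta)n_2/r$. By (A4), the gradient term is at most $Cs^2\mu N$. In case (W), $\int f\le\mu N(Cs-c\sqrt s)$. In case (S), $e\le\pi^2/3$ gives $\int f\le\mu N(Cs^2-cs)$. A small fixed $s$ yields $E_{\rm DF}\le-c\mu N$.

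*Truncation.* For large $\Lambda$, set

$$\tilde n_1=\min(n_1,\Lambda\bar n),\qquad\tilde n_2=\min(n_2,r\Lambda\bar n).$$

This increases neither the gradient term nor either term of $Q$. Moreover,

$$\int w(n_2)-\int w(\tilde n_2)\le C\sqrt{M/(\Lambda\bar n)}\int n_2^2 .$$

Under the a priori bounds, the right side is at most $C\Lambda^{-1/2}\mu N$.

*Continuity.* Define $d(n,n')=\|n-n'\|_2/\sqrt{\bar nN}$. Write $w(n)=\mu n\,h(n/\bar n)$. The function $(\gamma-e(\gamma))/\gamma^{3/2}$ is continuous on $[0,\infty]$. Hence $h(u)\le C\sqrt u$, and the functions $h$ are equicontinuous on bounded sets.

For truncated densities of mass at most $CN$, and any $\beta>0$, Cauchy-Schwarz therefore gives

$$\int|w(n)-w(n')|\le\mu N\big[\beta+C_{\beta,\Lambda}\,d(n,n')\big].\tag{A6}$$

In units of $\mu N$, the integral of the second term of (2) is also uniformly continuous in $d$, because $\Delta\bar n\le\mu$. In case (S) the same holds for the first term, because $\bar n\le C\mu$. We refer to these facts as *continuity*.

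*Locking.* In case (W), the a priori bounds give $d(rn_1,n_2)^2\le C/\Gamma\to0$. In a truncated near-minimizer we may thus replace $n_2$ by $rn_1$, at a cost $o(\mu N)$. We may also replace $w(n)$ by $L(M)\sqrt Mn^{3/2}$. Their ratio tends to one where $n\ge\bar n/\Lambda$, and the remaining region contributes $O(\Lambda^{-1/2}\mu N)$.

## Appendix B: Lower Bound in Cases (W) and (S)

Take a state with $\langle H\rangle\le0$, and divide the line into boxes $I$ of length $\ell=K/\mu$. In this Appendix, $o(\cdot)$ refers to the successive limits $\mu\to\infty$, $K\to\infty$, $\Lambda\to\infty$ and $\eta\to0$.

### 1. Dividing the kinetic energy

Let $\bar u_I$ be the box averages of a function $u$, and define

$$\mathcal A[u]=\ell^{-1}\sum_I|\bar u_{I+1}-\bar u_I|^2 .$$

Each difference is the integral of $u'$ against a tent function. The tents sum to one and have integral $\ell$. Cauchy-Schwarz therefore bounds $\mathcal A[u]$ by $\|u'\|^2$.

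In each box, expand $u'$ in sines and split it at the mode number $k_1=\lceil\eta^{-2}\rceil$. The sine coefficients of half a tent have modulus $\sqrt{2\ell}/(\pi k)$. It follows that

$$\mathcal A[u]^{1/2}\le\|u'_{\rm low}\|+k_1^{-1/2}\|u'_{\rm high}\| .$$

Another application of Cauchy-Schwarz gives

$$\|u'\|^2\ge(1-2\eta)\mathcal A[u]+\eta\|u'_{\rm low}\|^2+(1-\eta)\|u'_{\rm high}\|^2.\tag{B1}$$

The last two terms define an operator $t$ in each box, diagonal in the Neumann cosine basis.

Apply (B1) to all atoms in case (W), and only to light atoms in case (S). By (A1),

$$H\ge(1-2\eta)\sum_i{}'\frac{\mathcal A_i}{M_i}+\int Q(\rho_1^\ell,\rho_2^\ell)+\sum_Ih_I-C\mu N/K.\tag{B2}$$

The primed sum runs over the atoms to which (B1) was applied. The box Hamiltonian $h_I$ consists of $V_\ell$ and the remaining kinetic energy, which is at least $\eta T$.

### 2. Energy of the boxes

We show that

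$$\Big\langle\sum_Ih_I\Big\rangle\ge-\Big\langle\int w(\rho_2^\ell)\Big\rangle-o(\mu N).\tag{B3}$$

Denote the occupations of a box by $n_1$ and $n_2$, and put $n=n_1+n_2$. Note that $\bar n\ell=K\Gamma$.

*Exceptional boxes.* By Lemma 2, boxes with $n>\Lambda K\Gamma$ contain on average at most $CN/\Lambda$ atoms.

In case (W), also discard the remaining boxes with $|rn_1-n_2|>K\Gamma^{3/4}$. By the bound on $\int Q$, they contain on average at most $C\Lambda N\Gamma^{-1/2}$ atoms.

By (A5) and Hölder's inequality, these two families cost at most $C_\eta\Lambda^{-1/3}\mu N$ as $\mu\to\infty$.

Finally, in case (W), discard boxes with $n<K\Gamma/\Lambda$. Lemma 1(b) bounds their cost by

$$C_\eta\mu N(\Lambda^{-1/2}+K^{2/3}\Gamma^{-1/3}).$$

Since $w\ge0$, all these boxes are consistent with (B3).

*Remaining boxes, case (S).* Here $n\le CK\Lambda$. By (A2), the light kinetic energy and all pairs containing a light atom contribute at least $-Cn^3/\eta=-o(\mu)\,n$.

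By (5) and $M_*/M\to1$, the heavy atoms contribute at least

$$-\ell\,w(n_2/\ell)-\mu n_2\big[\Gamma\tau_{n_2}n_2^2/K^2+o(1)\big].$$

The bracket tends to zero as $K\to\infty$, uniformly for $n_2\le CK\Lambda$.

*Remaining boxes, case (W).* Rescale the box to unit length and multiply $h_I$ by $M\ell^2$. This gives

$$\hat h=M\sum_{\rm light}t+\sum_{\rm heavy}t+\frac b{n_2}\sum_{i<j}U_{ij}[\delta(x_i-x_j)-1],\qquad b=M\ell n_2.$$

Along any sequence of such boxes, $n_2\to\infty$ and $n_1/n_2\to1/r$. Also $b$ stays in a compact subset of $(0,\infty)$. We may assume that $b$ converges and that $M\to M_0\in[1,\infty]$.

Lower the prefactor $M$ to a constant $M'\in[1,M_0)$, or to $M'=1$ if $M_0=1$. The ground energy is nonpositive, as the constant function shows. Lemma 1(b) then bounds the kinetic energy of the ground states uniformly along the sequence.

Use the excitation map of Ref. [19], which removes the atoms in the constant mode. It turns the ground states into Fock vectors $\xi_n$ over the modes $k\ge1$. For a bounded real $g$ of mean zero, it sends $\sum_{i\in\sigma}g(x_i)$ to

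$$c_\sigma^\dagger(g)\sqrt{n_\sigma-\mathcal N_\sigma}+{\rm h.c.}+d\Gamma_\sigma(g).$$

Here $\mathcal N_\sigma$ counts excitations, and $d\Gamma_\sigma$ denotes second quantization on the excited modes. The kinetic operator has compact resolvent in this Fock space. A subsequence therefore converges strongly to a unit vector $\xi$ of finite kinetic energy.

Write $\delta-1=(\delta-P_R)+(P_R-1)$. For any $\beta>0$, Lemma 1(a) bounds the first part below by $-C\beta-C_\beta R$.

The second part is a finite sum $\sum g(x)g(y)$ over normalized Haar functions. The diagonal part of $U$ contributes at least $-C_R\Delta\to0$. For the rank-one part, each $g$ contributes $b(1-\Delta)/2$ times

$$\Big(n_2^{-1/2}\sum_iq_ig(x_i)\Big)^2-n_2^{-1}\sum_iq_i^2g(x_i)^2 .$$

The expectation of the last term tends to $|v|^2$, since the excitation numbers have bounded means. Tested against finite-particle vectors, $n_2^{-1/2}\sum_i q_ig(x_i)\,\xi_n$ converges to $v\cdot(c(g)+c^\dagger(g))\,\xi$. Lower semicontinuity of the norm and of the kinetic energy now bounds the limiting energy below by the Bogoliubov form with kernel $P_R-1$, evaluated at $\xi$.

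Let $R\to0$ and then $\beta\to0$. The number-conserving terms converge because $P_R$ tends strongly to the identity. The pairing terms converge because $t^{-1/2}$ is Hilbert-Schmidt and, by Cauchy-Schwarz,

$$\Big|\Big\langle\sum_{k,l}X_{kl}c_k^\dagger c_l^\dagger\Big\rangle\Big|\le\|t^{-1/2}X\|_{\rm HS}\,\langle d\Gamma(t)\rangle^{1/2}\langle\mathcal N+1\rangle^{1/2}.$$

The limiting form is $\sum_k\mathbb H(t_k,b)$, with mass ratio $M'$. Since $F_{M'}$ is bounded and nonincreasing,

$$\liminf\,\inf{\rm spec}\,\hat h\ge-\sum_{k\ge1}bF_{M'}(t_k/b)\ge-Ck_1b-(1-\eta)^{-1/2}L(M')\,b^{3/2}.$$

Let $M'\to M_0$ and undo the scaling. As the sequence of boxes was arbitrary, the following bound holds uniformly:

$$h_I\ge-(1+C\eta)\,\ell\,w(n_2/\ell)-\mu n\,[Ck_1/K+o(1)].$$

Lemma 2 gives $\langle\int w(\rho_2^\ell)\rangle\le C\mu N$, which completes the proof of (B3).

### 3. Recovering the gradient term

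The state may be a superposition of translated droplets, so its mean density is unsuitable. We use a conditional density instead, as in de Finetti arguments.

Regard $|\Psi|^2$ as a probability distribution, with expectation $\mathbb E$. For species $\sigma$, condition on the positions of its first $m=\lfloor N_\sigma/2\rfloor$ atoms. Let $\gamma_\sigma$ be $N_\sigma$ times the conditional density matrix of its last atom. Then $\mathbb E\gamma_\sigma$ is the ordinary one-body density matrix.

For weights $a_i$ that sum to zero over this species, exchangeability gives

$$\sum_I\mathbb E\Big(\sum_ia_i1_I(x_i)\Big)^2\le\sum_ia_i^2 .$$

Compare both the actual occupation $n_{\sigma I}$ and $\int_I\gamma_\sigma(x,x)\,dx$ with $(N_\sigma/m)\sum_{i\le m}1_I(x_i)$. For the second comparison, apply conditional Jensen to the count of the other $N_\sigma-m$ atoms. All weights are bounded, so

$$\mathbb E\sum_I\Big(n_{\sigma I}-\int_I\gamma_\sigma(x,x)\,dx\Big)^2\le CN.\tag{B4}$$

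Write $\gamma_\sigma=\sum_\alpha|u_\alpha\rangle\langle u_\alpha|$. Let $\phi_\sigma$ interpolate linearly between the values $(\sum_\alpha|\bar u_{\alpha,I}|^2)^{1/2}$ at the box midpoints. Convexity and the triangle inequality give

$$\|\phi_\sigma\|^2\le N_\sigma,\qquad\mathbb E\|\phi_\sigma'\|^2\le\Big\langle\sum_{i\in\sigma}\mathcal A_i\Big\rangle .$$

Put $y_\sigma=\ell^2\langle\sum_{i\in\sigma}-\partial_i^2\rangle$. By the Poincaré inequality, the mean $L^1$ distance from $\phi_\sigma^2$ to the box average of $\gamma_\sigma(x,x)$ is at most $C(y_\sigma+\sqrt{Ny_\sigma})$.

Lemma 2 gives $y_1\le CK^2N/\mu$ and $y_2\le CK^2N/\Gamma$. The distance is therefore $o(N)$ for light atoms in both cases, and for heavy atoms in case (W).

Truncate all densities as in Appendix A. For the species just listed, (B4) then implies

$$\mathbb E\,d(\tilde\phi_\sigma^2,\tilde\rho_\sigma^\ell)^2\le C/K+o(1).$$

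In case (S), take the admissible pair $(\tilde\phi_1^2,\tilde\rho_2^\ell)$, and recall that $\zeta\to1$.

In case (W), take the pair $(\phi^2,r\phi^2)$, where

$$\phi=\zeta^{-1}\Big(\tilde\phi_1+\frac rM\,\frac{\tilde\phi_2}{\sqrt r}\Big).$$

By convexity, $\|\phi\|^2\le N$ and $\zeta\phi'^2\le\tilde\phi_1'^2+\tilde\phi_2'^2/M$. This pair is close in $d$ to $(\tilde\rho_1^\ell,\tilde\rho_2^\ell)$, because $\mathbb E\,d(r\tilde\rho_1^\ell,\tilde\rho_2^\ell)^2\le C/\Gamma$. The first term of $Q$ vanishes on it.

In either case, (B2), (B3), truncation and continuity give

$$\langle H\rangle\ge\mathbb E\,\mathcal E[\text{chosen pair}]-o(\mu N)\ge E_{\rm DF}-o(\mu N).$$

## Appendix C: Upper Bound in Cases (W) and (S)

Take a truncated near-minimizer $(n_1,n_2)$ of (6), locked in case (W), and multiply it by $1-\beta$. We use the successive limits $\mu\to\infty$, $k_0\to\infty$, $K\to\infty$, $\beta\to0$ and $\Lambda\to\infty$, where $k_0$ is a mode cutoff.

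By Appendix A, $\mathcal E[n_1,n_2]\le E_{\rm DF}+o(\mu N)$. With $\phi=\sqrt{n_1}$, the oscillations of $n_1$ over the boxes satisfy

$$\sum_I{\rm osc}_I\,n_1\le2\|\phi\|\|\phi'\|\le CN\sqrt\mu=o(\mu N).\tag{C1}$$

We first construct a Fock state with energy at most $\mathcal E[n_1,n_2]+o(\mu N)$.

*Case (S).* Put the light atoms in the coherent state $\phi$. In each box, put $\lfloor\int_In_2\rfloor$ heavy atoms in their Dirichlet ground state. Each box holds at most $CK\Lambda$ heavy atoms.

By (C1), in the interspecies energy we may replace any of the heavy densities by its box average, at a cost $o(\mu N)$. Rounding the occupations changes this average by $d^2\le C/K$. Equation (5) controls the finite-size error as in Appendix B. Finally, convexity shows that box averaging does not increase $\int\varepsilon_{M_*}(n_2)$. Together with continuity, this gives the required bound.

*Case (W).* Call a box active if $\bar\phi_I^2\ge\bar n/\Lambda$. There are at most $\Lambda N/(K\Gamma)$ active boxes.

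In each of them, put the Dirichlet sine modes $k\le k_0$ in the ground states of $\mathbb H(\pi^2k^2,b_I)$, where $b_I=M\ell^2r\bar\phi_I^2$. Leave all other modes empty. Then displace the two fields by $(\phi_1,\phi_2)=(\phi,\sqrt r\phi)$.

Each squeezed mode has nonpositive energy, so its occupation is at most $Cb_I$, uniformly in $M$. The normal and anomalous covariances $\gamma_{\sigma\tau}(x,x)$ and $\alpha_{\sigma\tau}(x,x)$ are therefore bounded by $C_*/\ell$. Here $C_*$ depends on $K$, $\Lambda$ and $k_0$. Wick's theorem gives

$$\langle V\rangle=\tfrac12\sum_{\sigma,\tau}U_{\sigma\tau}\int\Big[\phi_\sigma^2\phi_\tau^2+2\phi_\sigma^2\gamma_{\tau\tau}+2\phi_\sigma\phi_\tau(\gamma_{\sigma\tau}+\alpha_{\sigma\tau})+\gamma_{\sigma\sigma}\gamma_{\tau\tau}+\gamma_{\sigma\tau}^2+\alpha_{\sigma\tau}^2\Big].$$

We evaluate the terms in turn.

- The first term is $\int Q$, and the displacement has kinetic energy $\zeta\|\phi'\|^2$.
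- In the second term, the rank-one part of $U$ vanishes by locking.
- The parts of the second and third terms proportional to $\Delta$ total $O(C_*\Delta\mu N)$.
- The last three terms total $O(C_*\mu N/\Gamma)$.
- By (C1), we may replace $\phi^2$ by $\bar\phi_I^2$ in the third term.

Combined with the kinetic energy of the squeezed modes, the third term then gives, in each active box,

$$-\frac1{M\ell^2}\sum_{k\le k_0}b_IF_M(\pi^2k^2/b_I)\le-\frac{L(M)\,b_I^{3/2}-Cb_I-Cb_I^2/k_0}{M\ell^2}.$$

Inactive boxes contribute only $O(\Lambda^{-1/2}\mu N)$ to $\int w$. By (A6), the sum over active boxes is thus at most $-\int w(r\phi^2)+o(\mu N)$, as required.

*Fixing the atom numbers.* We use the argument of Ref. [15]. Let $\hat N_\sigma$ be the number operators.

In case (W), $\hat N_\sigma-\int n_\sigma$ is the sum of a linear field of size $\sqrt N$ and the occupations of $o(N)$ squeezed modes with bounded moments. Its fourth moment is therefore $o(N^4)$. In case (S), the light number is Poissonian and the heavy number is fixed.

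Since $\int n_\sigma\le N_\sigma-c\beta N$, the event that $\hat N_\sigma>N_\sigma$ for some $\sigma$ has vanishing probability.

Outside this event, every number sector has energy at least $E$, by monotonicity. On it, the bound $-E\le C\mu N$ applied at larger atom number gives

$$H\ge-C\mu N\big[(\hat N_1+\hat N_2)/N+1\big]^3 .$$

By Hölder's inequality, the event contributes at least $-o(\mu N)$. Since $E<0$, we conclude that $E\le\langle H\rangle+o(\mu N)\le E_{\rm DF}+o(\mu N)$.

## Appendix D: The Point-Like Limit

Drop the heavy kinetic energy and the heavy-heavy repulsion. The remainder is an average over the heavy positions $y_j$ of light-gas Hamiltonians, each with a single well of strength $(1-\Delta)rN_2$ at $y_j$. Hence $E\ge\inf{\rm spec}\,H_a$, where

$$H_a=T_1+r^2\sum_{i<j}\delta(x_i-x_j)-a\sum_i\delta(x_i),\qquad a=(1-\Delta)r^2N,$$

and $T_1$ is the light kinetic energy.

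The one-body density $n$ of any state obeys the Hoffmann-Ostenhof inequality $\|(\sqrt n)'\|^2\le\langle T_1\rangle$ [20]. It follows that $\|n\|_\infty\le\sqrt{N\langle T_1\rangle}$. This proves $E\ge-CN^3$ for all $M$. It also gives $\langle T_1\rangle\le CN^3$ whenever $\langle H_a\rangle\le0$.

Apply (A1) and Lemma 1(b) to the light gas, with mass one and $\ell=N^{-3/2}$. Then use Jensen's inequality and

$$\|n\|_2^2-\|P_\ell n\|_2^2\le\ell^2\|n'\|_2^2\le CN^2 .$$

We obtain $E\ge E_\infty-C\eta N^3-C_\eta N^{5/2}$, where

$$E_\infty=\inf_{\|\phi\|^2\le N}\Big\{\int\big(\phi'^2+\tfrac{r^2}2\phi^4\big)-a\phi(0)^2\Big\}.$$

This is the known problem of bosons bound to a static impurity (see, e.g., Ref. [21]). To evaluate it, set $\kappa=r^2N(1-2\Delta)_+/4$ and use

$$\phi'^2+\tfrac{r^2}2\phi^4+\kappa^2\phi^2\ge|(\phi^2)'|\sqrt{\kappa^2+r^2\phi^2/2}.$$

Integrating over both half-lines gives

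$$E_\infty\ge\min_{p\ge0}\Big\{2\int_0^p\sqrt{\kappa^2+r^2s/2}\,ds-ap\Big\}-\kappa^2N=\frac{8\kappa^3-a^3}{6r^2}.$$

Equality holds for

$$\phi=\frac{\sqrt2\,\kappa}{r\sinh\kappa(|x|+x_0)},\qquad\kappa\coth\kappa x_0=a/2 ,$$

with the limit $\kappa\to0$ understood when $\Delta\ge\frac12$. Its squared norm is $N\min\{1,2(1-\Delta)\}$. This establishes the value in Eq. (9).

Next, $E_{\rm DF}\ge E_\infty$, because $\zeta\ge1$, $\varepsilon_{M_*}\ge0$ and $\int n_1n_2\le rN\max n_1$.

Conversely, use the optimal $\phi$ and spread $n_2$ uniformly over a length $\beta/N$ around the origin. Since $|(\phi^2)'|\le CN^3$ and $e\le\pi^2/3$, the choice $\beta=(N^2/M)^{1/3}$ gives

$$E_{\rm DF}\le E_\infty+CN^3\big[(N^2/M)^{1/3}+1/M\big].$$

Thus $E_{\rm DF}=E_\infty+o(N^3)$ in case (P).

Finally, for any fixed $\lambda\ge1$, monotonicity bounds $E$ above by its value at mass ratio $\lambda N^2$. Case (S) applies there, so

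$$E\le E_\infty+C\lambda^{-1/3}N^3+o(N^3).$$

Letting $\lambda\to\infty$ completes case (P) and the proof of the theorem.
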